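\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Compatible splittings of cotangent bundles]{Compatible Frobenius splittings of cotangent bundles of flag varieties}
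\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups to which the simultaneous Frobenius splitting of Mehta and van der Kallen extends.
Let $G$ be a simple algebraic group in good characteristic.
We prove that $T^*(G/B)$ has a Frobenius splitting compatible with the subbundles $G\times^B\fu_P$, for all parabolic subgroups $P\supset B$, if and only if $G$ is of type $A_n$, $B_2$ or $B_3$.
This settles a problem stated by Hague.
If the subbundles attached to all root ideals are included, then exactly the types $A_n$ and $B_2$ remain.

In most types a single subbundle is already an obstruction.
If $G$ is exceptional, of type $C_n$ with $n\geq 3$, or of type $D_n$ with $n\geq 5$, then there is a minimal parabolic subgroup $P$ such that no splitting of $T^*(G/B)$ is compatible with $G\times^B\fu_P$.
For an exceptional group in large characteristic, exactly one minimal parabolic subgroup admits such a splitting.
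\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Let $\bk$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a simple, simply connected algebraic group over $\bk$.
Choose a maximal torus $T$ and a Borel subgroup $B\supset T$.
We take the roots of $B$ as the set $\Phi^+$ of positive roots, and number the set $\Delta$ of simple roots as in \cite{Bou}.
For $I\subset\Delta$, let $P_I\supset B$ be the corresponding parabolic subgroup and $\fu_I$ the Lie algebra of its unipotent radical.
Put $\fu=\fu_\emptyset$ and
\[
X:=G\times^B\fu,\qquad X_I:=G\times^B\fu_I\subset X.
\]
When $p$ is good for $G$, the variety $X$ is the cotangent bundle of $G/B$.

Frobenius splitting was introduced by Mehta and Ramanathan \cite{MR}, who split $G/B$ compatibly with its Schubert varieties.
In type $A$, Mehta and van der Kallen \cite{MvdK} found a counterpart for $X$ and applied it to closures of conjugacy classes of nilpotent matrices.
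Their splitting is compatible with every $X_I$; see \cite[Exercise~5.1.E.6]{BK} for the statement and \cite{vdK} for the complete proof.
Hague \cite{Ha1} used this compatibility to prove a vanishing theorem in his study of the Brylinski--Kostant filtration.

For general $G$, Kumar, Lauritzen and Thomsen \cite{KLT} split $X$, and each $T^*(G/P_I)$, in good characteristic.
They did not study compatibility with subvarieties.
Hague \cite{Ha2} gave an algebraic construction of splittings of $X$.
He named the extension of the type $A$ compatibility theorem to the other types as a main aim of that approach \cite[Remarks~3.5]{Ha2}.

In this paper we solve that problem.
The extension holds for two further root systems and fails for all the others.
The failure concerns every splitting of $X$, and it persists for arbitrarily large $p$.

\subsection{Parabolic subbundles}
Our main result is the following classification.

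\begin{theorem}\label{t.parabolic}
Suppose that $p$ is good for $G$.
Then $X$ has a Frobenius splitting compatible with $X_I$ for all $I\subset\Delta$ if and only if $G$ is of type $A_n$, $B_2$ or $B_3$.
\end{theorem}

Type $A_n$ is the theorem of \cite{MvdK,vdK}.
The rest of the proof has three parts:
\begin{itemize}
\item an inequality between orders of vanishing, which excludes all types other than $A_n$ and $B_n$ (Corollary~\ref{c.AB});
\item an obstruction in higher codimension, which excludes $B_n$ for $n\geq4$ (Proposition~\ref{p.B4});
\item explicit splittings in types $B_2$ and $B_3$ (Propositions~\ref{p.B2} and~\ref{p.B3}).
\end{itemize}
The hypothesis on $p$ is used only to ensure that $p\neq2$ in type $B$.

\subsection{Root ideals}
A \emph{root ideal} is a subspace $\fv=\bigoplus_{\gamma\in\Psi}\fg_\gamma$ of $\fu$, where $\Psi\subset\Phi^+$ is closed upwards in the usual partial order.
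Root ideals are $B$-stable, and each $\fu_I$ is one.
Van der Kallen \cite{vdK} showed that the type $A$ splitting is compatible with $G\times^B\fv$ for all root ideals $\fv$.
This stronger property separates $B_2$ from $B_3$.

\begin{theorem}\label{t.ideals}
Suppose that $p$ is good for $G$.
Then $X$ has a Frobenius splitting compatible with $G\times^B\fv$ for all root ideals $\fv$ if and only if $G$ is of type $A_n$ or $B_2$.
\end{theorem}

\subsection{A single divisor}
One may try to save the type $A$ theorem by letting the splitting depend on $I$.
In most types this fails too.
For $\alpha\in\Delta$, let $\omega_\alpha$ be the fundamental weight and let $D_\alpha:=X_{\{\alpha\}}$, a smooth divisor in $X$.

\begin{theorem}\label{t.divisor}
Let $\alpha\in\Delta$, and write $\omega_\alpha=\sum_{\beta\in\Delta}c_\beta\beta$.
\begin{enumerate}
\item If $X$ has a splitting compatible with $D_\alpha$ in some characteristic $p>0$, then $c_\beta\leq c_\alpha$ for all $\beta$.
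\item If $c_\beta<c_\alpha$ for all $\beta\neq\alpha$, then $X$ has such a splitting for all sufficiently large $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.list}
For every $p>0$, no splitting of $X$ is compatible with $D_\alpha$ in the following cases.
\begin{center}
\begin{tabular}{l|ccccc}
\toprule
type & $C_n$ $(n\geq3)$ & $D_n$ $(n\geq5)$ & $E_6,E_7,E_8$ & $F_4$ & $G_2$\\
\midrule
$\alpha$ & $\alpha_n$ & $\alpha_{n-1},\alpha_n$ & $\alpha\neq\alpha_4$ & $\alpha\neq\alpha_3$ & $\alpha_2$\\
\bottomrule
\end{tabular}
\end{center}
In each exceptional type, the divisor of the one remaining simple root is compatibly split for all sufficiently large $p$.
\end{corollary}

These results concern splittings of $X$.
We do not address whether $X_I$ is Frobenius split as an abstract variety.
In types $D_4$ and $B_n$ with $n\geq4$, we also leave open whether each $X_I$ is compatible with a splitting that depends on $I$.

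\subsection{Overview of the paper}
Section~\ref{s.compatible} collects local criteria for compatibility.
It also proves Lemma~\ref{l.transfer}, which produces new compatible subvarieties by moving a given one along the $\PP^1$-fibration of a divisor $D_\alpha$.

In Section~\ref{s.divisors}, we intersect the divisor of a splitting with the fibers of these fibrations.
This leads to Theorem~\ref{t.divisor} and reduces Theorems~\ref{t.parabolic} and~\ref{t.ideals} to type $B$.

In type $B_n$, one of the fibrations has a bisection.
In Section~\ref{s.obstructions}, we exchange its two sheets and find three compatible divisors through one subvariety of codimension two, which is impossible.
Section~\ref{s.splittings} constructs the splittings in types $B_2$ and $B_3$ and completes the proofs of Theorems~\ref{t.parabolic} and~\ref{t.ideals}.

\section{Compatibly split subvarieties}\label{s.compatible}

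A \emph{splitting} of a variety $Y$ is an additive map $\sigma:\cO_Y\to\cO_Y$ such that $\sigma(f^pg)=f\sigma(g)$ and $\sigma(1)=1$.
A closed subset is \emph{compatible} if $\sigma$ preserves its ideal sheaf.
We use the following facts from \cite[\S\S1.1--1.2]{BK} without further mention.
\begin{itemize}
\item Intersections and irreducible components of compatible subsets are compatible.
\item A compatible subvariety $Y'$ inherits a splitting, and a closed subset of $Y'$ is compatible in $Y'$ if and only if it is compatible in $Y$.
\item An open subset $U$ inherits a splitting, and the closure of a compatible subset of $U$ is compatible in $Y$.
\end{itemize}

\subsection{Orders of vanishing}
Let $Y$ be smooth of dimension $m$.
The additive maps with $\sigma(f^pg)=f\sigma(g)$ correspond to sections of $\omega_Y^{1-p}$; see \cite[\S1.3]{BK}.
In local coordinates $t_1,\dots,t_m$, the section $h\,(dt_1\wedge\dots\wedge dt_m)^{1-p}$ acts by $f\mapsto\Tr(hf)$.
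Here, for $c\in\bk$,
\begin{equation}\label{e.trace}
\Tr(c\,t_1^{a_1}\cdots t_m^{a_m})=c^{1/p}\prod_i t_i^{(a_i+1)/p-1}
\end{equation}
if all $a_i\equiv-1 \pmod p$, and $\Tr$ kills the other monomials.
We write $\ord_Z\sigma$ for the order of vanishing of this section along an irreducible subvariety $Z$.

The next lemma is standard (cf.~\cite{Fed,LMP}).

\begin{lemma}\label{l.order}
Let $\sigma$ be a splitting of a smooth variety $Y$, and let $Z\subset Y$ be an irreducible closed subvariety of codimension $c$.
At a smooth point of $Z$, choose coordinates in which $Z$ is given by $t_1=\dots=t_c=0$, and let $h$ represent $\sigma$.
\begin{enumerate}
\item We have $\ord_Z\sigma\leq c(p-1)$.
\item If $h\in\bigl(t_1^p,\dots,t_c^p,(t_1\cdots t_c)^{p-1}\bigr)$, then $Z$ is compatible. This applies whenever $\ord_Z\sigma\geq c(p-1)$.
\item If $c=1$ and $Z$ is compatible, then $\ord_Z\sigma=p-1$.
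\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Tr(h)=1$, the monomial $(t_1\cdots t_m)^{p-1}$ occurs in the power series of $h$. This gives (1).

In (2), we have $h\cdot(t_1,\dots,t_c)\subset(t_1^p,\dots,t_c^p)$, and $\Tr$ maps the latter ideal into $(t_1,\dots,t_c)$.

For (3), suppose that $h$ contains a monomial with $t_1$-exponent $a_1<p-1$.
Multiply it by a monomial $f$ so that the exponent of $t_1$ becomes $p-1$ and the other exponents become congruent to $-1$ modulo $p$.
Then $t_1$ divides $f$, but by \eqref{e.trace} it does not divide $\Tr(hf)$.
So $Z$ is not compatible.
\end{proof}

\begin{corollary}\label{c.three}
In a smooth variety with a splitting, no subvariety of codimension two lies on three distinct compatible prime divisors.
\end{corollary}

\begin{proof}
By Lemma~\ref{l.order}(3), the order along such a subvariety would be at least $3(p-1)$. This contradicts Lemma~\ref{l.order}(1).
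\end{proof}

\subsection{Transfer along minimal parabolic subgroups}
For $\alpha\in\Delta$, write $P_\alpha=P_{\{\alpha\}}$ and $\fu_\alpha=\fu_{\{\alpha\}}$, and let $L_\alpha\supset T$ be the Levi subgroup of $P_\alpha$.
Let $x_\gamma$, for $\gamma\in\Phi^+$, be root coordinates on $\fu$.
The hyperplane $\fu_\alpha=\{x_\alpha=0\}$ is $P_\alpha$-stable, so there is a $\PP^1$-bundle
\[
\pi_\alpha:D_\alpha\longrightarrow G\times^{P_\alpha}\fu_\alpha.
\]

For a weight $\lambda$, let $\cL(\lambda)$ be the line bundle on $G/B$ whose sections are the functions on $G$ with $\varphi(gb)=\lambda(b)\varphi(g)$.
We use the same symbol for its pullback to $X$.
It has degree $\langle\lambda,\alpha^\vee\rangle$ on $P_\alpha/B$.
For $\beta\in\Delta$, the coordinate $x_\beta$ is a section of $\cL(-\beta)$ on $X$ with divisor $D_\beta$.
Thus, for a fiber $C$ of $\pi_\alpha$,
\begin{equation}\label{e.cartan}
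\cO_X(D_\beta)\cong\cL(-\beta),\qquad D_\beta\cdot C=-\langle\beta,\alpha^\vee\rangle.
\end{equation}

Once a splitting of $X$ is fixed, we call a closed $B$-stable subset $Z\subset\fu$ \emph{compatible} if $G\times^BZ$ is.

\begin{lemma}\label{l.transfer}
Let $\alpha,\beta\in\Delta$ be adjacent, and put $d=-\langle\beta,\alpha^\vee\rangle$.
Let $\fu_\alpha^\circ$ be the open set of those $x\in\fu_\alpha$ for which the section $l\mapsto x_\beta(\Ad(l^{-1})x)$ of $\cO(d)$ on $P_\alpha/B$ has exactly $d$ distinct zeros.
Suppose that $\fu_\alpha$, $\fu_\beta$ and a closed $B$-stable subset $Z\subset\fu_\alpha$ are compatible with a splitting of $X$.
Then the closure of
\[
\fu_\beta\cap\fu_\alpha^\circ\cap L_\alpha Z
\]
is compatible with the same splitting.
\end{lemma}

\begin{proof}
Let $\sigma$ be the induced splitting of $D_\alpha$.
As $\pi_{\alpha*}\cO=\cO$, there is a splitting $\bar\sigma$ of $G\times^{P_\alpha}\fu_\alpha$ with $\sigma\circ\pi_\alpha^*=\pi_\alpha^*\circ\bar\sigma$.
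It preserves the ideal sheaf $\mathcal J$ of
\[
\pi_\alpha(G\times^BZ)=G\times^{P_\alpha}(L_\alpha Z).
\]
Put $U=G\times^{P_\alpha}\fu_\alpha^\circ$ and $Y=D_\beta\cap\pi_\alpha^{-1}(U)$.
By the definition of $\fu_\alpha^\circ$, the map $e:Y\to U$ is \'etale.
The induced splitting $\sigma_Y$ of $Y$ satisfies $\sigma_Y\circ e^*=e^*\circ\bar\sigma$.

Since $e$ is \'etale, $\cO_Y$ is locally generated over $\cO_U$ by $p$-th powers.
A local section of $\mathcal J\cO_Y$ therefore has the form $\sum e^*(f_i)g_i^p$ with $f_i\in\mathcal J$.
Its image under $\sigma_Y$ is $\sum e^*(\bar\sigma f_i)g_i$, which lies in $\mathcal J\cO_Y$.
The ideal $\mathcal J\cO_Y$ is radical, again because $e$ is \'etale.
Its zero set is $G\times^B(\fu_\beta\cap\fu_\alpha^\circ\cap L_\alpha Z)$, and the lemma follows by taking closures.
\end{proof}

Lemma~\ref{l.transfer} is an analogue of Koll\'ar's $\PP^1$-links between log canonical centers \cite[Chapter~4]{Ko}.
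The \'etale step is the simplest case of the lifting of splittings along finite maps studied in \cite{ST}.

\subsection{Restriction to Levi subgroups}
For $J\subset\Delta$, let $M\supset T$ be the Levi subgroup of $P_J$.
Put $B_M=B\cap M$ and $\fu^M=\fu\cap\operatorname{Lie}M$.
Let $X^M$ and $X^M_K$, for $K\subset J$, be the analogues of $X$ and $X_K$ for $M$.

\begin{lemma}\label{l.levi}
Every splitting $\sigma$ of $X$ gives a splitting $\sigma^M$ of $X^M$ with the following property: if $X_I$ is compatible with $\sigma$, then $X^M_{I\cap J}$ is compatible with $\sigma^M$.
\end{lemma}

\begin{proof}
Let $U_J^-$ be the unipotent radical of the parabolic subgroup opposite to $P_J$.
Then $X^\circ=U_J^-\times(M\times^{B_M}\fu)$ is open in $X$.
The decomposition $\fu=\fu^M\oplus\fu_J$ of $B_M$-modules gives a projection $r:X^\circ\to X^M$ with a section $j$.
The map $r$ sends $X_I\cap X^\circ$ into $X^M_{I\cap J}$, and $j$ sends $X^M_{I\cap J}$ into $X_I$.
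Hence $\sigma^M=j^*\circ\sigma\circ r^*$ is a splitting with the stated property.
\end{proof}

\section{Divisors in arbitrary types}\label{s.divisors}

Here we prove Theorem~\ref{t.divisor} and Corollary~\ref{c.list}. No assumption is made on $p$.

The canonical bundle of $G/B$ is $\cL(-2\rho)$, and the relative canonical bundle of $X\to G/B$ is $\cL(2\rho)$, where $\rho$ is half the sum of the positive roots.
So $\omega_X$ is trivial.
We fix a trivialization, and from now on regard splittings of $X$ as regular functions on $X$.

\subsection{The weight of a function}
The divisors $D_\beta$ and the formulas \eqref{e.cartan} are basic tools in the study of line bundles on $X$; see Broer \cite{Br}.
We use them to constrain the zeros of a function.

\begin{proposition}\label{p.dominant}
Let $f$ be a nonzero regular function on $X$, and let $m_\beta=\ord_{D_\beta}f$.
Then the weight $\sum_{\beta\in\Delta}m_\beta\beta$ is dominant.
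\end{proposition}

\begin{proof}
The divisor $E=\operatorname{div}(f)-\sum m_\beta D_\beta$ is effective and does not contain $D_\alpha$.
So it does not contain a general fiber $C$ of $\pi_\alpha$.
By \eqref{e.cartan},
\[
0\leq E\cdot C=\sum_\beta m_\beta\langle\beta,\alpha^\vee\rangle.\qedhere
\]
\end{proof}

\begin{corollary}\label{c.AB}
If one splitting of $X$ is compatible with all the divisors $D_\alpha$, then $G$ is of type $A_n$ or $B_n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l.order}(3) and Proposition~\ref{p.dominant}, the sum of the simple roots is dominant.
But this sum pairs to $-1$ with $\alpha^\vee$ if $\alpha$ is the trivalent node in type $D_n$ ($n\geq4$) or $E_n$.
The same happens for $\alpha_{n-1}$ in type $C_n$ ($n\geq3$), for $\alpha_3$ in type $F_4$, and for $\alpha_1$ in type $G_2$.
\end{proof}

\begin{remark}
In characteristic zero, $X$ restricts over a subregular slice to the minimal resolution of a Kleinian singularity \cite{Sl}, and the $D_\beta$ cut out the exceptional curves.
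Proposition~\ref{p.dominant} then becomes the classical fact that the exceptional part of the divisor of a function is anti-nef.
\end{remark}

\subsection{Proofs of Theorem~\ref{t.divisor} and Corollary~\ref{c.list}}

\begin{proof}[Proof of Theorem~\ref{t.divisor}(1)]
Let $f$ be a splitting compatible with $D_\alpha$, and let $m_\beta=\ord_{D_\beta}f$.
Lemma~\ref{l.order} gives $m_\alpha=p-1$ and $m_\beta\leq p-1$ for all $\beta$.
Consider
\[
\nu=\sum_\beta m_\beta\beta-\frac{p-1}{c_\alpha}\,\omega_\alpha.
\]
This is a rational combination of $\Delta\setminus\{\alpha\}$.
By Proposition~\ref{p.dominant}, we have $\langle\nu,\beta^\vee\rangle\geq0$ for all $\beta\neq\alpha$.
The inverse of the Cartan matrix of $\Delta\setminus\{\alpha\}$ has nonnegative entries, so all coefficients of $\nu$ are nonnegative.
Hence
\[
(p-1)\,c_\beta/c_\alpha\leq m_\beta\leq p-1.\qedhere
\]
\end{proof}

For part (2) we use a theorem of Takagi \cite{Ta}: a purely log terminal (plt) pair in characteristic zero is of divisorially $F$-regular type.
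We need only the following consequence.
Let $(Y,\Gamma)$ be a plt pair over $\QQ$, let $S=\lfloor\Gamma\rfloor$, and let $o\in Y(\QQ)$.
Then, after reduction modulo any sufficiently large prime $p$, the natural map
\begin{equation}\label{e.takagi}
\cO_Y\longrightarrow F_*\cO_Y((p-1)S)
\end{equation}
splits locally at $o$, where $F$ is the Frobenius morphism.

\begin{proof}[Proof of Theorem~\ref{t.divisor}(2)]
We first work with the split form of $G$ over $\QQ$.
Rescaling $\omega_\alpha+\epsilon\rho$ for a small rational $\epsilon>0$, we obtain a regular dominant rational weight
\[
\nu=\sum_\beta b_\beta\beta,\qquad b_\alpha=1,\qquad 0<b_\beta<1\ \text{ for }\beta\neq\alpha.
\]
Choose $r\geq1$ with $r\nu$ integral.
The variety $X$ is projective over $\fg$, and $A=\cL(r\nu)$ is ample on $X$.
Let $q:Y'\to X$ be the total space of $A^{-1}$, with zero section $X_0$, and let
\[
Y=\Spec\bigoplus_{m\geq0}\coh^0(X,A^m).
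\]
Then $Y$ is a normal affine variety.
The map $Y'\to Y$ is projective and birational, and it is an open immersion on $Y^\circ=Y'\setminus X_0$.
Put
\[
\Gamma'=\sum_\beta b_\beta\,q^*D_\beta+\Bigl(1-\frac1r\Bigr)X_0.
\]
We have $K_{Y'}+X_0\sim0$ and $\cO(X_0)\cong q^*A^{-1}$.
With \eqref{e.cartan}, this gives $K_{Y'}+\Gamma'\sim_\QQ0$.
So $(Y',\Gamma')$ is crepant over $(Y,\Gamma)$, where $\Gamma$ is the pushforward of $\Gamma'$.
The divisor $\Gamma'$ has simple normal crossings.
Its only component of coefficient one is $q^*D_\alpha$, which is not contracted.
Hence $(Y,\Gamma)$ is plt.

Grade the coordinate ring of $Y$ by the sum of $m$ and the degree along the fibers of $X\to G/B$.
This defines a $\mathbb G_m$-action which preserves $\Gamma$ and contracts $Y$ to a point $o$.
For large $p$, the locus where \eqref{e.takagi} does not split is closed and $\mathbb G_m$-stable, and it misses $o$.
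It is therefore empty, and \eqref{e.takagi} splits globally because $Y$ is affine.

After extending scalars to $\bk$, we obtain a splitting $\sigma$ of the $\mathbb G_m$-torsor $Y^\circ\to X$ which is compatible with the preimage of $D_\alpha$.
Send a local function $f$ on $X$ to the component of weight zero of $\sigma(q^*f)$, for the action of the structure group.
This is a splitting of $X$ compatible with $D_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.list}]
We read the coefficients from the tables in \cite{Bou}.
In type $C_n$, the coefficients of $\omega_n$ at $\alpha_n$ and $\alpha_{n-1}$ are $n/2$ and $n-1$.
In type $D_n$, those at $\alpha_n$ and $\alpha_{n-2}$ are $n/4$ and $(n-2)/2$, and the case of $\alpha_{n-1}$ is symmetric.
So the condition in Theorem~\ref{t.divisor}(1) fails for $n\geq3$ and $n\geq5$, respectively.

For the exceptional types, the following table lists the coefficients of $\omega_i$ at $\alpha_i$ and at a fixed root $\alpha_k$, for $i=1,2,\dots$.
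\begin{center}
\begin{tabular}{c|c|l|l}
\toprule
type & $k$ & at $\alpha_i$ & at $\alpha_k$\\
\midrule
$E_6$ & $4$ & $4/3,\,2,\,10/3,\,6,\,10/3,\,4/3$ & $2,\,3,\,4,\,6,\,4,\,2$\\
$E_7$ & $4$ & $2,\,7/2,\,6,\,12,\,15/2,\,4,\,3/2$ & $4,\,6,\,8,\,12,\,9,\,6,\,3$\\
$E_8$ & $4$ & $4,\,8,\,14,\,30,\,20,\,12,\,6,\,2$ & $10,\,15,\,20,\,30,\,24,\,18,\,12,\,6$\\
$F_4$ & $3$ & $2,\,6,\,6,\,2$ & $4,\,8,\,6,\,3$\\
$G_2$ & $1$ & $2,\,2$ & $2,\,3$\\
\bottomrule
\end{tabular}
\end{center}
Theorem~\ref{t.divisor}(1) excludes every $i\neq k$.
In type $E$, the last column is also the list of coefficients of $\omega_k$.
In types $F_4$ and $G_2$, these coefficients are $(2,4,6,3)$ and $(2,1)$.
In each case the maximum is attained only at $\alpha_k$, so Theorem~\ref{t.divisor}(2) applies to $\alpha_k$.
\end{proof}

\begin{remark}
Lemma~\ref{l.levi} gives examples for larger parabolic subgroups.
For instance, in type $E_n$ the set $J=\{\alpha_1,\dots,\alpha_5\}$ is of type $D_5$, with spin nodes $\alpha_2$ and $\alpha_5$.
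So $X_I$ is compatible with no splitting if $I\cap J$ is $\{\alpha_2\}$ or $\{\alpha_5\}$.
\end{remark}

\section{Obstructions in type \texorpdfstring{$B$}{B}}\label{s.obstructions}

In type $B_n$, the sum of the simple roots is the dominant weight $\omega_1$, so Proposition~\ref{p.dominant} gives no obstruction.
We now use Lemma~\ref{l.transfer} to find obstructions on intersections of the divisors $D_\alpha$.
For the rest of the paper, $p$ is odd.

\subsection{Coordinates}\label{ss.coordinates}
Let $G=\operatorname{Spin}(V)$, where $V$ has a basis $e_i$, $-n\leq i\leq n$, and the symmetric form is $(e_i,e_j)=\delta_{i,-j}$.
We identify $\fg$ with $\bigwedge^2V$.
Let $B$ be the stabilizer of the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_n\rangle$.
An element of $\fu$ has the form
\[
x=\sum_{1\leq i<j\leq n}\bigl(a_{ij}\,e_i\wedge e_{-j}+s_{ij}\,e_i\wedge e_j\bigr)+\sum_{i=1}^n z_i\,e_i\wedge e_0.
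\]
The coordinates of the simple roots are $a_{12},\dots,a_{n-1,n},z_n$.
We abbreviate $\alpha_i$ to $i$ in subscripts.
For example, if $n\geq3$, then $\fu_{\{1,2\}}=\{a_{12}=a_{13}=a_{23}=0\}$.

Let $W=\langle e_n,e_0,e_{-n}\rangle$, and put
\[
y_i=a_{in}e_{-n}+z_ie_0+s_{in}e_n\in W\qquad(1\leq i<n).
\]
On $\fu_n$, the derived group of $L_n$ acts on the $y_i$ through $\operatorname{SO}(W)$ and fixes the other coordinates.
The curve $P_n/B$ is the conic of isotropic lines in $W$, and $a_{in}=(y_i,e_n)$.

Consider Lemma~\ref{l.transfer} with $\alpha=\alpha_n$ and $\beta=\alpha_{n-1}$, so that $d=2$.
The zeros in that lemma are the isotropic lines of $W$ orthogonal to $y_{n-1}$.
For $x\in\fu_{n-1}\cap\fu_n$, write $y_{n-1}=ze_0+se_n$, where $z=z_{n-1}$ and $s=s_{n-1,n}$.
Since $(y_{n-1},y_{n-1})=z^2$, there are exactly two such lines if and only if $z\neq0$.
They are then spanned by $e_n$ and
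\begin{equation}\label{e.w}
w=2z^2e_{-n}-2zs\,e_0-s^2e_n.
\end{equation}

\subsection{Parabolic subbundles in rank at least four}

\begin{proposition}\label{p.B4}
If $G$ is of type $B_n$ with $n\geq4$, then no splitting of $X$ is compatible with all the $X_I$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.levi}, we may assume that $n=4$.
Suppose that $\fu_1,\dots,\fu_4$ and $\fu_{\{1,2\}}$ are compatible with one splitting.
Then so is
\[
\fm=\fu_1\cap\fu_3\cap\fu_4=\{a_{12}=a_{34}=z_4=0\}.
\]
We find three compatible hypersurfaces of $\fm$ which contain $\fm\cap\{a_{13}=a_{23}=0\}$.
The first is $\fm\cap\fu_2$, defined by $a_{23}=0$.

For the second, apply Lemma~\ref{l.transfer} with $\alpha=\alpha_3$ and $\beta=\alpha_4$ to
\[
Z_0=\fu_{\{1,2\}}\cap\fu_3=\{a_{12}=a_{13}=a_{23}=a_{34}=0\}.
\]
The derived group of $L_3$ acts as $\operatorname{SL}_2$ on $\langle e_3,e_4\rangle$ and on $\langle e_{-3},e_{-4}\rangle$.
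Hence $d=1$, and $\fu_3^\circ$ is defined by $(z_3,z_4)\neq(0,0)$.
Moreover, $x\in\fu_3$ lies in $L_3Z_0$ if and only if $a_{12}=0$ and the vectors $(a_{13},a_{14})$ and $(a_{23},a_{24})$ are linearly dependent.
The lemma shows that
\[
Z_1=\{x\in\fm:\ a_{23}a_{14}-a_{13}a_{24}=0\}
\]
is compatible.

For the third, apply Lemma~\ref{l.transfer} to $Z_1$, now with $\alpha=\alpha_4$ and $\beta=\alpha_3$.
Put $y=a_{23}y_1-a_{13}y_2$.
Inside $\fu_1\cap\fu_4$, the set $Z_1$ is defined by $(y_3,e_4)=(y,e_4)=0$.
So $L_4Z_1$ consists of those $x\in\fu_1\cap\fu_4$ for which some isotropic line of $W$ is orthogonal to both $y_3$ and $y$.
With $w$ as in \eqref{e.w}, it follows that the closure of
\[
\{x\in\fm:\ z_3\neq0,\ (y,e_4)(y,w)=0\}
\]
is compatible.

On the open set $\{z_3\neq0\}$ of $\fm$, our three hypersurfaces have the equations
\[
a_{23},\qquad a_{23}(y_1,e_4)-a_{13}(y_2,e_4),\qquad a_{23}(y_1,w)-a_{13}(y_2,w).
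\]
The vectors $e_4$ and $w$ are linearly independent, and $y_1$ and $y_2$ vary freely in $W$.
So at a general point of $\fm\cap\{a_{13}=a_{23}=0\}$, the three hypersurfaces are smooth and have distinct tangent spaces.
They give three distinct compatible prime divisors of the smooth variety $G\times^B\fm$, all containing $G\times^B(\fm\cap\fu_{\{1,2\}})$.
This contradicts Corollary~\ref{c.three}.
\end{proof}

\subsection{Root ideals in rank three}

\begin{proposition}\label{p.B3ideals}
If $G$ is of type $B_3$, then no splitting of $X$ is compatible with all root ideals.
\end{proposition}

\begin{proof}
Suppose that such a splitting exists.
Let $\fm=\{a_{12}=a_{23}=z_3=0\}$.
Then $\fm$ and its hyperplanes $Z=\{a_{13}=0\}$ and $\{z_2=0\}$ are root ideals, hence compatible.

Apply Lemma~\ref{l.transfer} to $Z$ with $\alpha=\alpha_3$ and $\beta=\alpha_2$.
The set $L_3Z$ consists of those $x\in\fu_1\cap\fu_3$ for which some isotropic line of $W$ is orthogonal to both $y_1$ and $y_2$.
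Thus the closure of $\{x\in\fm: z_2\neq0,\ a_{13}R=0\}$ is compatible, where
\begin{equation}\label{e.R}
R=(y_1,w)=2z_2^2s_{13}-2z_1z_2s_{23}-a_{13}s_{23}^2.
\end{equation}
The polynomial $R$ is irreducible, since it is linear in $a_{13}$ with coprime coefficients.
So $a_{13}$, $z_2$ and $R$ define three distinct compatible prime divisors of $G\times^B\fm$.
All three contain the locus $a_{13}=z_2=0$, which contradicts Corollary~\ref{c.three}.
\end{proof}

\section{Splittings in types \texorpdfstring{$B_2$ and $B_3$}{B2 and B3}}\label{s.splittings}

It remains to construct two splittings.
Both are polynomials on $\fg$, pulled back to $X$ by $[g,x]\mapsto\Ad(g)x$.
We check that they are splittings by taking successive residues, as in \cite{MvdK,LMP}.

\subsection{Reduction to the flag variety}
Let $d_i^+$ and $d_i^-$ be highest and lowest weight vectors in $\coh^0(G/B,\cL(\omega_i))$, and put
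\[
\tau=\prod_i d_i^+d_i^-\in\coh^0(G/B,\cL(2\rho)).
\]
Then $\tau^{p-1}$ is the product of a highest and a lowest weight vector of the Steinberg module.
By \cite[Theorem~2.3]{LT}, a nonzero multiple of it splits $G/B$.
The following criterion is a homogeneous form of an argument in \cite{KLT}.

\begin{lemma}\label{l.criterion}
Let $f$ be a homogeneous polynomial on $\fg$ of degree $(p-1)|\Phi^+|$.
Suppose that the coefficient of $\prod_{\gamma\in\Phi^+}x_\gamma^{p-1}$ in the polynomial $x\mapsto f(\Ad(g)x)$ on $\fu$ is $c\,\tau(g)^{p-1}$, where $c\in\bk^\times$ is independent of $g$.
Then a nonzero multiple of $f$ splits $X$.
\end{lemma}

\begin{proof}
Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$.
The open subset $U^-\times\fu$ of $X$ is an affine space, so its volume forms are unique up to scalars.
Apply \eqref{e.trace} on this open set.
A monomial of $f$ can contribute to $\Tr(f)$ only if every $x_\gamma$ has exponent at least $p-1$.
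By the assumption on the degree, all these exponents then equal $p-1$.
Hence $\Tr(f)$ is the trace of $c\,\tau^{p-1}$ on $U^-$, which is a nonzero constant.
\end{proof}

We keep the notation of Subsection~\ref{ss.coordinates}.
Extend the form on $V$ to $\bigwedge^iV$ by Gram determinants, and put $E_i=e_1\wedge\dots\wedge e_i$.
For $i<n$, we may take for $d_i^+$ and $d_i^-$ the functions
\[
g\mapsto(e_1\wedge\dots\wedge e_i,\,gE_i)\qquad\text{and}\qquad g\mapsto(e_{-1}\wedge\dots\wedge e_{-i},\,gE_i).
\]
For $i=n$ we use a well-known fact, whose proof we recall.

\begin{lemma}\label{l.spin}
There is $\Omega_0\in\bigwedge^nV^*$ with $\Omega_0(gE_n)=d_n^+(g)\,d_n^-(g)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Both $\bigwedge^nV^*$ and $\coh^0(G/B,\cL(2\omega_n))$ have dimension $\binom{2n+1}{n}$, the latter by Kempf vanishing and Weyl's formula.
So it suffices to show that the span $S$ of the vectors $gE_n$ is all of $\bigwedge^nV$.
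By induction on $n$, applied to $u^\perp/\langle u\rangle$, the space $S$ contains $u\wedge\bigwedge^{n-1}(u^\perp)$ for every nonzero isotropic $u$.
Let $f_0,\dots,f_n$ be orthonormal.
Taking $u=f_1\pm\sqrt{-1}f_0$ shows that $f_1\wedge\dots\wedge f_n\in S$, and such vectors span $\bigwedge^nV$.
\end{proof}

For $x\in\bigwedge^2V$, let $x^{(j)}\in\bigwedge^{2j}V$ be the $j$-th divided power.
Its coordinates are the $2j\times2j$ Pfaffians of $x$.
We identify $\bigwedge^{2n+1}V$ with $\bk$ and $V$ with $V^*$, and write $\iota$ for contraction.
For $x\in\fu$ and $v\in V$, we have
\begin{equation}\label{e.pfaffian}
x^{(n)}\wedge v=\pm\,a_{12}a_{23}\cdots a_{n-1,n}\,z_n\,(v,e_1).
\end{equation}
Indeed, $x$ does not involve $e_{-1}$.
In a nonzero term of the Pfaffian on the other basis vectors, $e_{-2}$ must be paired with $e_1$, then $e_{-3}$ with $e_2$, and so on.

The polynomials below depend $G$-equivariantly on auxiliary tensors.
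Replacing $x$ by $\Ad(g)x$ thus amounts to translating those tensors by $g^{-1}$.
So it is enough to compute on $\fu$, with arbitrary tensors.

\subsection{Type \texorpdfstring{$B_2$}{B2}}

\begin{proposition}\label{p.B2}
If $G$ is of type $B_2$ and $p$ is odd, then $X$ has a splitting compatible with all root ideals.
\end{proposition}

\begin{proof}
For $v,v'\in V$ and $\Omega\in\bigwedge^2V^*$, put
\[
f(x)=\bigl(x^{(2)}\wedge v\bigr)^{p-1}\,(\iota_{v'}x,\iota_{v'}x)^{(p-1)/2}\,\Omega(x)^{p-1}.
\]
This has degree $4(p-1)$.
On $\fu$, the first factor is $\bigl(a_{12}z_2(v,e_1)\bigr)^{p-1}$ by \eqref{e.pfaffian}.
If $a_{12}=z_2=0$, then $x=e_1\wedge(z_1e_0+s_{12}e_2)$, and
\[
(\iota_{v'}x,\iota_{v'}x)=z_1^2\,(v',e_1)^2.
\]
If also $z_1=0$, then $\Omega(x)=s_{12}\,\Omega(E_2)$.
Therefore the coefficient of $(a_{12}z_2z_1s_{12})^{p-1}$ in $f(\Ad(g)x)$ is
\[
\bigl((v,ge_1)\,(v',ge_1)\,\Omega(gE_2)\bigr)^{p-1}.
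\]
Take $v=e_1$, $v'=e_{-1}$ and $\Omega=\Omega_0$.
By Lemma~\ref{l.criterion}, a multiple of $f$ splits $X$.

There are five proper root ideals, and we apply Lemma~\ref{l.order}(2) to them.
The first factor of $f$ shows that $\fu_1$, $\fu_2$ and $\fu_1\cap\fu_2$ are compatible.
The computation above shows that, on $U^-\times\fu$,
\[
f\in(a_{12}z_2)^{p-1}\cdot\bigl(a_{12},\,z_2,\,z_1^{p-1}\bigr).
\]
So the ideal $\{a_{12}=z_2=z_1=0\}$ is compatible.
Finally, $f$ vanishes to order $4(p-1)$ along the zero section, so the zero ideal is compatible.
\end{proof}

\subsection{Type \texorpdfstring{$B_3$}{B3}}

\begin{proposition}\label{p.B3}
If $G$ is of type $B_3$ and $p$ is odd, then $X$ has a splitting compatible with $X_I$ for all $I\subset\Delta$.
\end{proposition}

\begin{proof}
Let $v,v'\in V$, let $\Pi,\Pi'\in\bigwedge^2V^*$, and let $\Omega\in\bigwedge^3V^*$.
For $x\in\fg$, define $\Xi_x\in\bigwedge^2V^*$ by $\Xi_x(\eta)=\Omega(\eta\wedge\iota_{v'}x)$.
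Put
\[
F_1(x)=x^{(3)}\wedge v,\qquad F_2(x)=\bigl(\iota_\Pi\,x^{(2)},\ \iota_{\Xi_x}x^{(2)}\bigr),\qquad F_3(x)=\Pi'(x).
\]
These have degrees $3$, $5$ and $1$, so $f=(F_1F_2F_3)^{p-1}$ has degree $9(p-1)$.

We first compute the coefficient in Lemma~\ref{l.criterion}.
Take the variables in the order
\[
a_{12},\ a_{23},\ z_3,\ a_{13},\ z_2,\ z_1,\ s_{23},\ s_{13},\ s_{12}.
\]
Starting from $F_1F_2F_3$, we divide by each variable in turn and then set it equal to zero.
We will see that every division is exact, so the $(p-1)$-st power of the final result is the required coefficient of $f$.

By \eqref{e.pfaffian}, the first three steps turn $F_1$ into $\pm(v,e_1)$.
After these steps,
\[
x=e_1\wedge(y_1+s_{12}e_2)+e_2\wedge y_2,\qquad x^{(2)}=-E_2\wedge y_1\wedge y_2,
\]
with $y_1=a_{13}e_{-3}+z_1e_0+s_{13}e_3$ and $y_2=z_2e_0+s_{23}e_3$.
Let $H=\langle e_1,e_2\rangle^\perp$.
The subspace $e_1\wedge H+e_2\wedge H$ lies in the radical of the form on $\bigwedge^2H$.
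Modulo this subspace, $\iota_\Pi\,x^{(2)}$ equals $\pm\Pi(E_2)\,y_1\wedge y_2$, and the same holds with $\Xi_x$ in place of $\Pi$.
Moreover,
\[
(y_1\wedge y_2,\,y_1\wedge y_2)=(2a_{13}s_{13}+z_1^2)\,z_2^2-(a_{13}s_{23}+z_1z_2)^2=a_{13}R,
\]
with $R$ as in \eqref{e.R}.
So at this stage
\[
F_2=\Pi(E_2)\,\Xi_x(E_2)\,a_{13}R.
\]
Since $R|_{a_{13}=0}=2z_2(z_2s_{13}-z_1s_{23})$, the next four steps turn $a_{13}R$ into $-2$.

We are left with $x=e_1\wedge(s_{13}e_3+s_{12}e_2)$, and then
\[
\Xi_x(E_2)=\pm\,s_{13}\,(v',e_1)\,\Omega(E_3).
\]
Once $s_{13}=0$, we have $F_3=s_{12}\,\Pi'(E_2)$.
The coefficient of $\prod_\gamma x_\gamma^{p-1}$ in $f(\Ad(g)x)$ is therefore
\[
\bigl(2\,(v,ge_1)\,(v',ge_1)\,\Pi(gE_2)\,\Pi'(gE_2)\,\Omega(gE_3)\bigr)^{p-1}.
\]
Take $v=e_1$, $v'=e_{-1}$, $\Pi=(e_1\wedge e_2,\,\cdot\,)$, $\Pi'=(e_{-1}\wedge e_{-2},\,\cdot\,)$ and $\Omega=\Omega_0$.
By Lemma~\ref{l.criterion}, a multiple of $f$ splits $X$.

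We now prove compatibility.
By Lemma~\ref{l.order}(2), it suffices to show that, for arbitrary tensors, the restriction of $F_1F_2F_3$ to $\fu$ vanishes along $\fu_I$ to order at least $\dim\fu/\fu_I$.
\begin{itemize}
\item If $|I|\leq1$ or $I=\{1,3\}$, this holds already for $F_1$, by \eqref{e.pfaffian}.
\item Let $I=\{1,2\}$, so that the codimension is $3$. The factor $F_1$ has order at least $2$. We have $\fu_I\subset\bigwedge^2H'$, where $H'=\langle e_1,e_2,e_3,e_0\rangle$. So for $x\in\fu_I$, both contractions in $F_2$ lie in $\bigwedge^2H'$. The form has rank one on $H'$, hence it is zero on $\bigwedge^2H'$. Thus $F_2$ vanishes on $\fu_I$.
\item Let $I=\{2,3\}$, so that the codimension is $4$. Again $F_1$ has order at least $2$. We have $\fu_I=e_1\wedge e_1^\perp$, so $x^{(2)}$ vanishes on $\fu_I$. As $F_2$ is quadratic in $x^{(2)}$, it has order at least $2$.
\item If $I=\Delta$, then the codimension and the degree both equal $9$.\qedhere
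\end{itemize}
\end{proof}

\subsection{Proofs of Theorems~\ref{t.parabolic} and~\ref{t.ideals}}

\begin{proof}[Proof of Theorem~\ref{t.parabolic}]
Suppose that a splitting is compatible with all the $X_I$.
By Corollary~\ref{c.AB}, the type is $A_n$ or $B_n$.
In the second case $p$ is odd, and Proposition~\ref{p.B4} gives $n\leq3$.
Conversely, such a splitting exists in type $A_n$ by \cite{MvdK,vdK}, and in types $B_2$ and $B_3$ by Propositions~\ref{p.B2} and~\ref{p.B3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ideals}]
Each $\fu_I$ is a root ideal, so Theorem~\ref{t.parabolic} leaves only the types $A_n$, $B_2$ and $B_3$.
Proposition~\ref{p.B3ideals} excludes $B_3$.
The splitting exists in type $A_n$ by \cite{vdK}, and in type $B_2$ by Proposition~\ref{p.B2}.
\end{proof}

\end{document}
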